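\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\X}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{$Q$-polynomial association schemes\\ with an irrational eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin conjectured that a primitive $Q$-polynomial association scheme
with $d\ge 3$ classes, other than a polygon, has integral eigenvalues.
We prove this for all $d\ge 6$ with $d\equiv 2,3 \pmod 4$, and for all
$d\ge 5$ when the number of points is not a multiple of four times the
first multiplicity. For every $d\ge5$ we show that the Krein parameters
of such a scheme are rational. The full conjecture remains open.
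\end{abstract}

\bigskip
Let $\X$ be a symmetric association scheme with $d\ge 3$ classes on $n$
points, $Q$-polynomial for the ordering $E_0,\ldots,E_d$ of its minimal
idempotents. Let $m_j$ be the rank of $E_j$, and put $m=m_1$.
We assume throughout that $m>2$, which excludes the polygons.
The `Sensible Caveman' conjecture of W.~J.~Martin
(\cite{GVW}, Conjecture 3.4) says that if $\X$ is primitive, then its
eigenvalues are rational, and hence integers. For $d=2$ this fails, as
the Paley graphs show.

Martin and Williford \cite{MaWi} deduced from work of Suzuki \cite{S} that
the eigenvalues generate a field of degree at most 2. If $\X$ is also
$P$-polynomial, they are integral for $d\ge 34$ by Bannai and Ito
\cite{BI}, and for $d\ge5$ by Dickie \cite{D} (see \cite{DKT}, 5.7.2).
As far as we know, the conjecture itself had not been proved for any
value of $d$. We prove it for $d=6,7,10,11,14,15,\ldots$, and for all
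$d\ge 5$ when $4m\nmid n$ (Theorem \ref{main}). This falls short of the
whole conjecture, and we list the remaining cases after the theorem.
For general background, see \cite{BI,BCN}.

\medskip
Let the relation $R_i$ have adjacency matrix $A_i$ and valency $k_i$, and
let $P$ and $Q$ be the eigenmatrices. Define functions $u_0,\ldots,u_d$
on $\{0,\ldots,d\}$ by
$$
u_j(i)=Q_{ij}/m_j=P_{ji}/k_i .
$$
Then $(n/m_j)E_j=\sum_i u_j(i)A_i$ is the Gram matrix of $n$ unit
vectors. The scheme is imprimitive precisely when $u_j(i)=1$ for some
$i,j\ne0$. For a function $\varphi$ on $\{0,\ldots,d\}$, put
$\av{\varphi}=\frac1n\sum_i k_i\varphi(i)$. We have
$$
\av{u_iu_j}=\delta_{ij}/m_i,\qquad \av{u_hu_iu_j}=q_{ij}^h/(m_im_j).
$$
Write $u=u_1$. The $Q$-polynomial property is the recurrence
\begin{equation}\label{rec}
m\,u\,u_j=c_j^*u_{j-1}+a_j^*u_j+b_j^*u_{j+1}\qquad(0\le j\le d),
\end{equation}
where $a_j^*+b_j^*+c_j^*=m$, $c_0^*=b_d^*=0$, $c_1^*=1$, and the other
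$b_j^*,c_j^*$ are positive. Thus $u_j$ is a polynomial of degree $j$ in
$u$, orthogonal to all polynomials in $u$ of smaller degree.
The {\em cosines} $\omega_i=u(i)$ are distinct, and we number the
relations so that $1=\omega_0>\omega_1>\cdots>\omega_d\ge-1$.

If $\omega_d=-1$, then the unit vectors belonging to $E_1$ come in
opposite pairs. In that case the set of cosines is symmetric about 0,
and opposite cosines have equal valencies. It follows that all $a_j^*$
vanish, that is, $\X$ is $Q$-bipartite. It is then imprimitive, since
$u_2(d)=1$.

\medskip
The following identity is due to Kurihara and Nozaki \cite{KN}. We prove
it by the dual of the trace argument given in \cite{BF} for
distance-regular graphs.

\begin{Proposition}\label{key}
Let $H(x)=\prod_{h=0}^d(x-\omega_h)$. Then
$$
k_i\,u_d(i)\,H'(\omega_i)=H'(1)\qquad(0\le i\le d).
$$
In particular, $(-1)^iu_d(i)>0$ for all $i$.
\end{Proposition}
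\Proof
Let $i\ne0$. The function $\prod_{h\ne0,i}(u-\omega_h)$ is a polynomial
of degree $d-1$ in $u$, and so is orthogonal to $u_d$. This gives
$$
\prod_{h\ne0,i}(1-\omega_h)+k_iu_d(i)\prod_{h\ne0,i}(\omega_i-\omega_h)=0 .
$$
Multiplying by $\omega_i-1$ yields the identity. The sign of
$H'(\omega_i)$ is $(-1)^i$.
\qed

We quote two results. The first is Theorem 1 of Suzuki \cite{S}, from
which we have deleted an exceptional ordering for $d=5$ that was ruled
out by Ma and Wang \cite{MaWa}.

\begin{Theorem}\label{suzuki}
The scheme $\X$ has at most one further $Q$-polynomial ordering.
If there is one, its sequence of indices is one of

(I) $0,\,2,\,4,\,6,\,\ldots,\,5,\,3,\,1$;

(II) $0,\,d,\,1,\,d-1,\,2,\,d-2,\,\ldots$;

(III) $0,\,d,\,2,\,d-2,\,4,\,\ldots,\,d-3,\,3,\,d-1,\,1$;

(IV) $0,\,d-1,\,2,\,d-3,\,4,\,\ldots,\,3,\,d-2,\,1,\,d$.
\end{Theorem}

\noindent
(For $d=3$ the last two are $0,3,2,1$ and $0,2,1,3$.)
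Suzuki also gives conditions on the Krein parameters for each ordering.
The few that we need will be derived from the second quoted result,
which is due to Dickie \cite{D}; see \cite{M}, Theorem 3.6.

\begin{Theorem}\label{dickie}
If $a_j^*=0$ for some $j$ with $0<j<d$, then $a_1^*=0$.
\end{Theorem}

Let $K$ be the field generated by the $P_{ji}$. It is a Galois extension
of $\mathbb Q$. The first assertion below is the result of \cite{MaWi}
mentioned above.

\begin{Proposition}\label{types}
Suppose that $K\ne\mathbb Q$. Then $[K:\mathbb Q]=2$. If a bar denotes
conjugation in $K$, then either

(A) $\bar u=u_d$ and $\bar u_2=u_2$, or

(B) $\bar u=u_{d-1}$ and $\bar u_d=u_d$.
\end{Proposition}
\Proof
The Galois group of $K$, acting entrywise, fixes the $A_i$ and permutes
the $E_j$ faithfully. By \eqref{rec} it maps our ordering to
$Q$-polynomial orderings. So it has order 2, and the second ordering is
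an involution of the indices. For $d\ge3$ the orderings (I) and (II) are
not involutions. The orderings (III) and (IV) give (A) and (B).
\qed

Both cases occur among imprimitive schemes. In the last row of the table,
$q\equiv1\pmod4$ is a nonsquare prime power, and the schemes are the
double covers of symplectic dual polar graphs of Moorhouse and Williford
\cite{MoWi}.

\medskip\noindent
\begin{tabular}{@{}lcclc@{}}
scheme & $d$ & $m$ & cosines & case\\
\hline
Heawood graph & 3 & 6 & $1,\ \sqrt2/3,\ -1/6,\ -\sqrt2/4$ & (B)\\
Hadamard graph, $n=32$ & 4 & 8 & $\pm1,\ \pm1/\sqrt8,\ 0$ & (B)\\
icosahedron & 3 & 3 & $\pm1,\ \pm1/\sqrt5$ & (A)\\
double cover of $C_e(q)$ & $2e+1$ & $\frac12(q^e+1)$ &
$\pm q^{-i/2}\ (0\le i\le e)$ & (A)
\end{tabular}

\medskip
Until we come to Theorem \ref{main} we suppose that $K\ne\mathbb Q$.
Note that conjugation commutes with $\av{\,\cdot\,}$, and that conjugate
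idempotents have the same rank.

\subsection*{The case \boldmath$\bar u=u_{d-1}$}

Put $w=u_d$ and $\alpha=c_d^*/m$. By \eqref{rec},
\begin{equation}\label{uw}
uw=\alpha\bar u+(1-\alpha)w .
\end{equation}
The function $w$ is rational, and so is $\alpha=m\av{u\bar uw}$.
Subtracting from \eqref{uw} its conjugate, we get
$(u-\bar u)(w+\alpha)=0$. Together with \eqref{uw} this shows that
\begin{equation}\label{irr}
w(i)=-\alpha\quad\text{and}\quad\omega_i+\bar\omega_i=1-\alpha
\qquad\text{whenever }\omega_i\notin\mathbb Q .
\end{equation}

\begin{Proposition}\label{caseB}
In case (B) we have $m_d=1$. In particular, $\X$ is imprimitive.
\end{Proposition}
\Proof
If $m_d=1$, then $w(i)=(-1)^i$ by Proposition \ref{key}, so that $w(2)=1$
and $\X$ is imprimitive. It remains to show that $m_d=1$.

\smallskip
First let $d\ge4$. Then $\av{u^2\bar u}=0$, since $d-1>2$. Conjugation
gives $\av{u\bar u^2}=0$, that is, $a_{d-1}^*=0$. By Theorem \ref{dickie}
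we have $\av{u^3}=0$, and hence also $\av{\bar u^3}=0$. Using \eqref{irr}
we find
$$
0=\av{(u+\bar u)(u-\bar u)^2}=(1-\alpha)\av{(u-\bar u)^2}=2(1-\alpha)/m .
$$
So $\alpha=1$. Now $uw=\bar u$ and $\bar uw=u$, so that $w(i)=\pm1$
whenever $\omega_i\ne0$.

Suppose that $w(h)\ne\pm1$ for some $h$. Then $\omega_h=0$, so $h$ is
unique. Take points $x,y$ in a relation with irrational cosine, and $z$
with $(x,z)\in R_h$. By \eqref{irr}, the rows $x$ and $y$ of $E_d$ are
opposite. Hence $w$ has the value $-w(h)$ on the relation containing
$(y,z)$. This relation must be $R_h$, so $w(h)=0$, against
Proposition \ref{key}. Therefore $1/m_d=\av{w^2}=1$.

\smallskip
Now let $d=3$. Here \eqref{rec} gives $mu^2=1+a_1^*u+b_1^*\bar u$.
A rational cosine is therefore a root of $mx^2=1+(m-1)x$, and equals 1 or
$-1/m$. By \eqref{irr}, the irrational cosines all satisfy one quadratic
equation. So precisely two of the four cosines are irrational, and
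$\omega_h=-1/m$ for some $h$.

Put $k=k_h$. The matrix $A_h$ has eigenvalue $-t=-k/m$ on $E_1$ and $E_2$.
Since its trace is 0, it has eigenvalue $r=k/m_3$ on $E_3$. Both $t$ and
$r$ are positive integers. The trace of $A_h^2$ gives $n=k+2t+r$, while
$n=1+2m+m_3=1+2k/t+k/r$. Hence the two relations with irrational cosine
have total valency
\begin{equation}\label{ell}
\ell=2t+r-1=k\,(2/t+1/r-1).
\end{equation}
From $\av w=0$ and \eqref{irr} we get $\alpha=(r+1)/\ell$. Let $R_i$ be
one of these two relations. Then $0<k_i<\ell$, and $\alpha k_i=-P_{3i}$ is
an integer.

If $t=1$, then \eqref{ell} gives $k=r$, so that $m_3=1$, as desired.
Suppose that $t\ge2$.

If $r=1$, then $\ell=2t$, $\alpha=1/t$, $k_i=m=t$, $k=m_3=t^2$ and
$n=(t+1)^2$. Put $\theta=P_{1i}$. By \eqref{irr} we have
$\theta+\bar\theta=t-1$, and the trace of $A_i^2$ gives
$\theta^2+\bar\theta^2=t^2+1$. So $\theta\in\{t,-1\}$, although $\theta$
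is irrational.

If $r\ge2$, then \eqref{ell} forces $t=2$ or $(t,r)=(3,2)$. For $t=2$ the
complement of $R_h$ is strongly regular with valency $r+3$ and further
eigenvalues $1$ and $-r-1$. Its edges lie in $2-r$ triangles, so again
$r=2$. Thus $(\alpha,\ell)$ is $(3/5,5)$ or $(3/7,7)$, and $\alpha k_i$ is
not an integer. This contradiction ends the proof.
\qed

\subsection*{The case \boldmath$\bar u=u_d$}

Here the function $u_d$ in Proposition \ref{key} is known in terms of the
cosines. We first show that it is usually known very explicitly.

\begin{Proposition}\label{a1}
In case (A) we have $u\bar u=u_{d-1}$. If $d\ge5$, then $a_1^*=0$.
If $a_1^*=0$, then $\bar\omega_i=-\omega_i$ for every irrational
$\omega_i$.
\end{Proposition}
\Proof
The number $\av{u\bar u^2}$ is the conjugate of $\av{u_du^2}=0$. So
$a_d^*=0$ and $c_d^*=m$, and \eqref{rec} gives $u\bar u=u_{d-1}$.
The number $\av{uu_2^2}$ is the conjugate of $\av{u_du_2^2}$, which
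vanishes for $d\ge5$. In that case $a_2^*=0$, and $a_1^*=0$ by
Theorem \ref{dickie}. Finally, if $a_1^*=0$, then $mu^2=1+(m-1)u_2$ is
rational.
\qed

We now compare the identity of Proposition \ref{key} with its conjugate.
Write $H=FG$, where $F$ and $G$ are the monic polynomials whose zeros are
the rational and the irrational cosines, respectively. Let $f=\deg F$ and
$g=\deg G$, so that $f+g=d+1$ and $f,g\ge1$.

\begin{Theorem}\label{sym}
Suppose that we are in case (A), with $a_1^*=0$. Then the following hold.

(i) The polynomial $G$ is even, and $xG(x)$ divides $F(x)-F(-x)$.

(ii) Opposite irrational cosines have equal valencies.

(iii) Each $u_j$ is a polynomial in $u$ with rational coefficients, and
all Krein parameters are rational.

(iv) $4m$ divides $n$.
\end{Theorem}
\Proof
(i) We have $u_d(i)=\bar\omega_i$, so no cosine is 0 by
Proposition \ref{key}. By Proposition \ref{a1}, the identity of
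Proposition \ref{key} reads
\begin{align}
k_i\omega_iF'(\omega_i)G(\omega_i)&=F'(1)G(1)
 &&(\omega_i\in\mathbb Q),\label{r1}\\
-k_i\omega_iF(\omega_i)G'(\omega_i)&=F'(1)G(1)
 &&(\omega_i\notin\mathbb Q).\label{r2}
\end{align}
Conjugation fixes the zeros of $F$ and negates those of $G$. It therefore
sends $G(y)$ to $(-1)^gG(-y)$ for rational $y$, and $G'(\omega_i)$ to
$(-1)^{g-1}G'(\omega_i)$ for irrational $\omega_i$. So the conjugates of
\eqref{r1} and \eqref{r2} are
\begin{align*}
k_i\omega_iF'(\omega_i)G(-\omega_i)&=F'(1)G(-1)
 &&(\omega_i\in\mathbb Q),\\
-k_i\omega_iF(-\omega_i)G'(\omega_i)&=F'(1)G(-1)
 &&(\omega_i\notin\mathbb Q).
\end{align*}
Put $c=G(1)/G(-1)$. The zeros of $G$ lie in $(-1,1)$, so $(-1)^gc>0$.
Define a linear operator $L$ on real polynomials by
$(Lp)(x)=p(x)-c\,p(-x)$. The four equations show that $LG$ vanishes at
the zeros of $F$, and $LF$ at those of $G$. That is,
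\begin{equation}\label{div}
F\mid LG\qquad\text{and}\qquad G\mid LF .
\end{equation}
The monomials are eigenvectors of $L$. The eigenvalue of $x^j$ is
$\lambda=1-(-1)^gc$ if $j\equiv g\pmod 2$, and $2-\lambda$ otherwise.
Note that $2-\lambda>0$.

Suppose that $\lambda\ne0$. Then $L$ preserves degrees, and \eqref{div}
forces $f=g$, $LG=\lambda F$ and $LF=\lambda G$. Hence the nonzero
polynomial $F-G$ is an eigenvector of $L$ with eigenvalue $-\lambda$.
But $-\lambda$ equals neither $\lambda$ nor $2-\lambda$. So $\lambda=0$,
that is, $c=(-1)^g$.

Suppose that $LG\ne0$. Then $f\le\deg LG<g$, and \eqref{div} gives $LF=0$.
As $F(1)=0$, it follows that $\omega_d=-1$. Then the set of cosines is
symmetric, so $G(-x)=(-1)^gG(x)$, and $LG=0$ after all.

Thus $G(x)=cG(-x)$. Since $G(0)\ne0$, we have $c=1$ and $G$ is even.
By \eqref{div}, $G$ divides $F(x)-F(-x)$. So does $x$, which is prime to
$G$.

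\smallskip
(ii) The polynomial $xG'(x)$ is even, and $F(\omega)=F(-\omega)$ for each
zero $\omega$ of $G$. Now use \eqref{r2}.

\smallskip
(iii) By (i) and (ii), conjugation permutes the cosines and preserves
their valencies. Hence all moments $\av{u^s}$ are rational. The
polynomials that express the $u_j$ in $u$ arise from $1,x,\ldots,x^d$ by
Gram--Schmidt orthogonalization, normalized to have the value 1 at $x=1$.
So they have rational coefficients, and all $\av{u_hu_iu_j}$ are rational.

\smallskip
(iv) Since $\av{u\bar u}=0$, we have
\begin{equation}\label{nm}
\frac nm=n\av{u^2-u\bar u}=2\sum_{\omega_i\notin\mathbb Q}k_i\omega_i^2 .
\end{equation}
By Proposition \ref{a1}, each term $k_i\omega_i^2$ equals $-P_{d-1,i}$.
This is a rational algebraic integer, hence an integer. By (i) and (ii)
the terms come in equal pairs.
\qed

The signs in Proposition \ref{key} determine the degrees of $F$ and $G$,
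and for half of the values of $d$ these leave no room for the odd part of
$F$.

\begin{Theorem}\label{mod4}
Suppose that we are in case (A), with $a_1^*=0$. Then exactly
$2\lfloor(d+2)/4\rfloor$ cosines are irrational, and
$d\not\equiv2\pmod4$. If $d\equiv3\pmod4$, then $\X$ is $Q$-bipartite.
\end{Theorem}
\Proof
The number $\bar\omega_i=u_d(i)$ has sign $(-1)^i$, so
$\lfloor d/2\rfloor+1$ of the $\bar\omega_i$ are positive. Conjugation
permutes the cosines, so the positive cosines are the $\omega_i$ with
$i\le\lfloor d/2\rfloor$. Since $\bar\omega_i=\pm\omega_i$, such a cosine
is irrational precisely when $i$ is odd. As $G$ is even, we obtain
$g=2\lfloor(d+2)/4\rfloor$.

Let $d\equiv2,3\pmod4$. Then $f=d+1-g\le g$. The polynomial $F(x)-F(-x)$
is divisible by $xG(x)$, of degree $g+1$, and so it is zero. Thus $F$ is
even, and $d=f+g-1$ is odd. Moreover $F(-1)=F(1)=0$, so $\omega_d=-1$ and
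$\X$ is $Q$-bipartite.
\qed

The icosahedron has $n=4m$, so the factor 4 in Theorem \ref{sym}(iv)
cannot be increased. The double covers of $C_e(q)$ show that every odd $d$
occurs.

\subsection*{The case \boldmath$d=4$}

For $d=4$ an integrality condition gives a little more.

\begin{Proposition}\label{four}
If $d=4$ in case (A), then $a_1^*\ne0$.
\end{Proposition}
\Proof
Suppose that $a_1^*=0$. By Theorems \ref{sym} and \ref{mod4} and the signs
of the $\bar\omega_i$, the cosines are $1>\sqrt s>y>z>-\sqrt s$, where
$s,y,z$ are rational and $y>0>z$. Theorem \ref{sym}(i) gives
$s=-(y+z+yz)$. Put $\xi=-yz/s$, so that $0<\xi<1$. We shall show that
$\xi$ is an integer, a contradiction.

Put $W=k_1s$. By \eqref{nm} and the lines following it, $W$ is an integer
and $n=4mW$. From $yz=-s\xi$ and $y+z=-s(1-\xi)$ we find
$$
F'(1)=1+s-2s\xi,\qquad F(\sqrt s)=-s(1-s)(1-\xi),\qquad H(0)=-s^2\xi .
$$
Now \eqref{r2} gives $F'(1)=2Ws(1-\xi)$, so that
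$W-1=(1-s)/(2s(1-\xi))$. By Proposition \ref{key} we have the partial
fraction expansion $H'(1)/H(x)=\sum_ik_i\bar\omega_i/(x-\omega_i)$.
At $x=0$ it gives $n-4k_1=F'(1)(1-s)/(s^2\xi)$. Dividing by $4W$ we get
$m-1=(1-s)(1+\xi)/(2s\xi)$. Hence
\begin{equation}\label{xi}
(W-1)(1-\xi^2)=(m-1)\,\xi .
\end{equation}

Next, $E_1-E_4=(2m\sqrt s/n)(A_1-A_4)$. Square this, and compare entries
on a relation $R_h$ with rational cosine. The result is
$p_{11}^h-2p_{14}^h+p_{44}^h=2k_1\omega_h$. By Theorem \ref{sym}(ii) and
(iii), the conjugate of
$p_{11}^h=\frac1nk_1^2\sum_jm_ju_j(1)^2u_j(h)$ is $p_{44}^h$, so these two
integers are equal. Therefore $k_1y$ and $k_1z$ are integers, and so is
$W\xi=W+k_1y+k_1z$.

Thus the denominator of $\xi$ divides $W$. By \eqref{xi} it also divides
$W-1$, and so it is 1.
\qed

\subsection*{The primitive case}

We drop the assumption $K\ne\mathbb Q$ and collect the results.

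\begin{Theorem}\label{main}
Let $\X$ be a primitive $Q$-polynomial association scheme on $n$ points,
with $d\ge3$ classes and first multiplicity $m>2$. Suppose that $d\ge5$
or $a_1^*=0$. Then all Krein parameters of $\X$ are rational. Moreover,
all eigenvalues of $\X$ are integers, except possibly when
$$
d\ge5,\qquad d\equiv0\text{ or }1\pmod4,\qquad\text{and}\qquad 4m\mid n .
$$
\end{Theorem}
\Proof
We may suppose that $K\ne\mathbb Q$. By Propositions \ref{types} and
\ref{caseB} we are in case (A), and $a_1^*=0$ by hypothesis or by
Proposition \ref{a1}. Theorem \ref{sym} shows that the Krein parameters
are rational and that $4m\mid n$. Theorem \ref{mod4} excludes
$d\equiv2,3\pmod4$, and Proposition \ref{four} excludes $d=4$.
\qed

\begin{Corollary}
Martin's conjecture holds for all $d\ge6$ with $d\equiv2,3\pmod4$.
For schemes whose number of points is not divisible by $4$, it holds for
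all $d\ge5$. \qed
\end{Corollary}

Two kinds of counterexample are not excluded, both in case (A). The first
has $d\in\{3,4\}$ and $a_1^*\ne0$. (For $d=3$, open parameter sets with
irrational eigenvalues are reported in \cite{GVW}.) The second has
$d\ge5$ and $d\equiv0,1\pmod4$, and is described by Theorem \ref{sym}.
There $F$ is not even and has degree $g+1$ or $g+2$, so $xG$ is a scalar
multiple of the odd part of $F$. The rational cosines then determine the
irrational ones, and by Proposition \ref{key} all parameters of the scheme.

\subsection*{Krein parameters}

For the Krein parameters, primitivity is hardly needed.

\begin{Proposition}
Let $\X$ be a $Q$-polynomial association scheme with $d\ge5$ and $m>2$.
If $\X$ has an irrational Krein parameter, then $d$ is odd and $m_d=1$.
\end{Proposition}
\Proof
By Proposition \ref{a1} and Theorem \ref{sym}(iii) we are in case (B).
By Proposition \ref{caseB} and its proof, $m_d=1$ and $\bar u=wu$, where
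$w(i)=u_d(i)=(-1)^i$. Suppose that $d=2e$. For $0\le s<e$ we have
$\av{wu^{2s+1}}=0$, and by conjugation $\av{u^{2s+1}}=0$. Subtracting
gives
$$
\sum_{i\ \mathrm{odd}}k_i\,\omega_i\,(\omega_i^2)^s=0\qquad(0\le s<e).
$$
At most $e$ distinct numbers $\omega_i^2$ occur in this sum, so by
interpolation the equation holds for all $s\ge0$. The cosines with even
index are rational, and so are all $\omega_i^2$. Hence all moments
$\av{u^s}$ are rational. As in the proof of Theorem \ref{sym}(iii), so are
the Krein parameters, a contradiction.
\qed

\end{document}
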